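# On the classification of lattices related by Miura-type transformations to the Itoh-Narita-Bogoyavlenskii lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 6$ we find all scalar lattices related to the Itoh-Narita-Bogoyavlenskii lattice by a Miura-type transformation of arbitrary order. They form four explicit series. For $n=5$ we give a modification that belongs to none of these series.

## 1. Introduction

The Itoh-Narita-Bogoyavlenskii (INB) lattice [1–3]
$$a_i'=a_i\Big(\sum_{j=1}^n a_{i-j}-\sum_{j=1}^n a_{i+j}\Big)\tag{1}$$
has many modifications. Svinin [4] found the following one:
$$v_i'=-\prod_{j=1}^n\frac1{v_{i-j}-v_{i-j+n+1}},\qquad a_i=\prod_{j=n}^{2n}\frac1{v_{i-j}-v_{i-j+n+1}}.\tag{2}$$
He also asked how many equations are related to (1) in this way.

For $n=1$ the modifications appear in Yamilov's list of Volterra-type equations [5]. Polynomial, Schwarzian and potential modifications are known for all $n$ [3, 6–8], and methods that produce further examples from Lax pairs are given in [9, 10]. The closest work is that of Garifullin and Yamilov [11]. For $n=2$ they listed the transformations of orders 1, 2, 3 and proved that the order is at most 5. We know of no classification for $n\ge3$.

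Here we answer Svinin's question for all $n\ge6$ and all orders. Many members of our list are known, or extend examples from [7, 9, 11] to arbitrary $n$. The new result is that the list is complete.

The idea of describing Miura-type transformations by homogeneous spaces is due to Drinfeld and Sokolov [12] and Igonin [13]. It was used for constructing lattice examples in [9]. We assume no Lax pair, and derive the relevant Lie algebra from the transformation itself.

Section 2 contains the list and the theorem. Section 3 reduces the theorem to several propositions, which are proved in the appendices.

## 2. Miura-type transformations for the INB lattice

### 2.1. Definitions

Let $T$ be the shift $i\mapsto i+1$, and put $\pi_k=1+T+\dots+T^{k-1}$. A *Miura-type transformation* of order $N\ge1$ is a pair
$$v_i'=F(v_{i-s},\dots,v_{i+s}),\qquad a_i=\Phi(v_i,\dots,v_{i+N})\tag{3}$$
that implies (1) identically. The functions $F,\Phi$ are meromorphic on powers of a domain $\Omega\subset\mathbb C$, and $\Phi$ depends on both $v_i$ and $v_{i+N}$.

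Two transformations are *equivalent* if, near a generic point, a change $\tilde v_i=\varphi_i(v_i)$ identifies the substitutions, and the equations then differ by a point symmetry $\sum s_i(v_i)\partial/\partial v_i$ preserving all $a_j$. The *reflection* $(i,t)\mapsto(-i,-t)$ preserves (1), so it acts on transformations. The formulas below are understood locally and up to a shift of the index of $v$.

For any constant invertible matrix $\mathsf M$, lattice (1) is the compatibility condition of
$$\mathsf M(\Psi_{i+n+1}-\Psi_{i+n})=a_i\Psi_i,\qquad \Psi_i'=\mathsf M\Psi_{i+n}-\Big(\sum_{j=1}^na_{i-j}\Big)\Psi_i .\tag{4}$$
We also need the known modifications
$$u_i'=u_iL(u_i)\Big(\prod_{j=1}^nu_{i-j}-\prod_{j=1}^nu_{i+j}\Big),\qquad a_i=u_i\cdots u_{i+n-1}L(u_{i+n}),\tag{5}$$
where $L(u)$ is $1$, $u$ or $\mu(u-1)$ with $\mu\neq0$. In the last case $u_i=\psi_{i+1}/\psi_i$, where $\psi$ solves (4) with the scalar $\mathsf M=\mu$.

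### 2.2. Potentials

Suppose that $R(u_i)'=P(T)\sigma_i$ and that $p$ divides $P$. Then the substitution $p(T)v_i=R(u_i)$ defines the modification $v_i'=(P/p)(T)\sigma_i$. Lattice (1) has the conservation laws
$$(\log a_i)'=-(T^{n+1}-1)\pi_na_{i-n},\qquad a_i'=-(T-1)\sum_{j=1}^n\pi_j(a_{i-j}a_i).$$
For (5), put $R_n=\int du/L$ and $R_{n+1}=\int du/(uL)$. Then
$$R_\nu(u_i)'=-(T^\nu-1)\prod_{j=-n}^{n-\nu}u_{i+j},\qquad \nu=n,\ n+1 .$$
This gives two series, in which $c$ is a constant:
$$p(T)v_i=\log a_i\ \ \text{with } p\mid (T^{n+1}-1)\pi_n,\qquad\text{or}\qquad v_{i+1}-v_i=a_i+c\log a_i;\tag{I}$$
$$p(T)v_i=R_\nu(u_i)\ \ \text{with } p\mid T^\nu-1,\qquad\text{or}\qquad v_{i+1}-v_i=R_n(u_i)+cR_{n+1}(u_i).\tag{II}$$
We allow $p=1$ in (II). Lattice (2) is the case $L=u$, $p=T^{n+1}-1$.

### 2.3. Reductions by dilations

Let $(\nu,\epsilon,L)$ be $(n,1,1)$ or $(n+1,-1,u)$, and put $\rho_i=u_i^\epsilon$. Then
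$$a_i^\epsilon=\rho_i\cdots\rho_{i+\nu-1},\qquad \rho_i'=-\epsilon(T^\nu-1)(a_{i-n}\rho_i).$$
Choose a divisor $r$ of $\nu$, a nonconstant polynomial $p\mid T^{\nu/r}-1$, and a polynomial $q\mid\pi_r$. The potential $w$ defined by $p(T^r)w_i=\rho_i$ admits the dilations $w_i\mapsto e^{b_i}w_i$ with $q(T)b=0$. These preserve both $a$ and the flow. Passing to their invariants gives the series
$$p(T^r)w_i=\rho_i,\qquad v_i=q(T)\log w_i,\tag{III}$$
of order $N=\nu-1+r\deg p-\deg q$. For example, $r=\nu$, $p=T-1$, $q=\pi_\nu$ and $y=e^v$ give
$$a_i^\epsilon=y_i\prod_{j=0}^{\nu-1}\Big(\frac{y_{i+j+1}}{y_{i+j}}-1\Big).$$

### 2.4. Schwarzian lattices

In (4) take $\Psi_i=\psi_i(z_i,1)^\top$ and a triangular matrix such that $\mathsf M(z,1)^\top=\mu(g(z),1)^\top$, where $g$ is an invertible affine map. We obtain
$$z_i'=\mu\,\frac{\prod_{j=0}^n\big(g(z_{i+j})-z_{i+j-n}\big)}{\prod_{j=1}^n\big(g(z_{i+j})-z_{i+j-n-1}\big)},\qquad u_i=\frac{g(z_i)-z_{i-n}}{g(z_{i+1})-z_{i-n}},\tag{6}$$
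where $u$ solves (5) with $L=\mu(u-1)$. Matrices commuting with $\mathsf M$ act on $z$ and preserve $a$. Series (IV) consists of (6) and its quotients by connected groups of such matrices:

| $v_i$ | $g(z)$ | $N$ |
|---|---|---|
| $z_i$ | arbitrary | $2n+1$ |
| $z_{i+1}/z_i$ | $\kappa z$ | $2n$ |
| $z_{i+1}-z_i$ | $z+\kappa$ | $2n$ |
| $(z_{i+2}-z_{i+1})/(z_{i+1}-z_i)$ | $z$ | $2n-1$ |
| cross-ratio of $z_i,\dots,z_{i+3}$ | $z$ | $2n-2$ |

In the first four rows $u$ is a function of $v$. For these rows, (IV) includes both the substitution in (5) and its reflected form
$$a_i=\mu(u_i-1)u_{i+1}\cdots u_{i+n}.\tag{7}$$

### 2.5. The classification

**Theorem.** *Let $n\ge6$. Up to equivalence and reflection, every Miura-type transformation for the INB lattice belongs to one of the series (I)–(IV).*

Thus for each such $n$ the modifications form finitely many families. Apart from $\mu$, which is removed by scaling $a$ and $t$, each family has at most one essential parameter.

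## 3. Vector fields attached to a transformation

### 3.1. Basic relations

Let $\mathcal F$ be the field of meromorphic functions of finitely many $v_i$. For any $l$, the variables $v_l,\dots,v_{l+N-1}$ together with all $a_j$ are local coordinates. A vector field is *vertical* if it annihilates all $a_j$. Define fields $\theta_j^\pm$ by
$$\theta^\pm_ja_k=\delta_{jk}a_j,\qquad \theta_j^+v_i=0\ \ (i<j+N),\qquad \theta_j^-v_i=0\ \ (i>j).$$
In the $l$th coordinate system, $\theta_j^-$ for $j<l$ and $\theta^+_j$ for $j\ge l$ are the commuting fields $a_j\partial/\partial a_j$. Put
$$\xi_j=\theta_j^+-\theta_j^-,\qquad C_{jk}=[\theta_k^-,\theta_j^+]=[\theta_j^+,\xi_k]=[\theta_k^-,\xi_j].$$
Then $C_{jk}=0$ for $k<j$, and $C_{jk}=[\xi_j,\xi_k]$ for $j<k$.

The vertical field $\xi_j$ annihilates $v_{j+1},\dots,v_{j+N-1}$, but not $v_j$ or $v_{j+N}$. Hence the $\mathcal F$-span $\mathcal V_{jk}$ of $\xi_j,\dots,\xi_k$ consists of all vertical fields annihilating the $v_i$ with $k<i<j+N$. Consequently,
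$$\operatorname{rank}\mathcal V_{jk}=\min(k-j+1,N),\qquad[\mathcal V_{jk},\mathcal V_{jk}]\subset\mathcal V_{jk},\qquad C_{jj}\in\mathcal V_{jj}.\tag{8}$$

Let $D$ be the time derivative defined by (3). Then
$$[D,\theta_j^\pm]=a_j\sum_{l=1}^n(\theta^\pm_{j-l}-\theta^\pm_{j+l}).\tag{9}$$
Indeed, the two sides agree on all $a_k$, and both annihilate the $v_i$ with $\mp i$ large. It follows that
$$[D,C_{jk}]=\sum_{l=1}^n\big\{a_j(C_{j-l,k}-C_{j+l,k})+a_k(C_{j,k-l}-C_{j,k+l})+\delta_{jk}a_j(\xi_{j-l}-\xi_{j+l})\big\}.$$
Applying this whenever $C_{jk}=0$, we obtain
$$\frac1{a_i}\sum_{l=j-n}^iC_{li}=\frac1{a_j}\sum_{l=j}^{i+n}C_{jl}\qquad(0<j-i\le n),\tag{10}$$
$$\sum_{l=1}^n(\xi_{j+l}+C_{j,j+l})=\sum_{l=1}^n(\xi_{j-l}+C_{j-l,j})\qquad\text{if } C_{00}=0,\tag{11}$$
$$a_1\sum_{l=2}^{n+1}C_{0l}=a_0\sum_{l=-n}^{-1}C_{l1}\qquad\text{if } C_{00}=C_{01}=0.\tag{12}$$

### 3.2. Auxiliary facts

**(a) Central fields.** Call a vertical field *central* if it commutes with all $\theta_j^\pm$. Every field built from finitely many $\xi_j$ commutes with $\theta^+_l$ and $\theta^-_{-l}$ for large $l$. So it is central if it is periodic under $T$. A function annihilated by all $\theta_j^+$ is constant. Hence a minimal linear relation between central fields has constant coefficients.

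**(b) Equivalence.** The common first integrals of $\theta_j^+$ $(j>i-N)$ and $\theta_j^-$ $(j<i)$ are the functions of $v_i$. Therefore central fields are point symmetries. For the same reason, a local isomorphism that preserves the $a_j$ and matches the $\theta^\pm_j$ of two transformations has the form $\tilde v_i=\varphi_i(v_i)$. By (9) the two flows then differ by a central field, so the transformations are equivalent.

Call a vertical field *constant* if, in the coordinates with $l=0$, it is a field on $M=\Omega^N$ independent of the $a_j$. We shall find constant *generators* through which all $\xi_j$ are expressed by formulas that do not depend on the transformation. A local map intertwining the generators then intertwines all $\theta_j^\pm$. So the transformation is determined by a transitive Lie algebra action on $M$, that is, by the stabilizer $\mathfrak s$ of a generic point. The generic points form a connected set, so their stabilizers are conjugate.

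**(c) Quotients.** Let $\mathcal C$ be an involutive vertical distribution invariant under $T$ and all $\theta^\pm_j$. Then (8) holds modulo $\mathcal C$, with $N$ replaced by $N'=N-\operatorname{rank}\mathcal C$. Indeed, if some $\xi_k$ depends on its predecessors modulo $\mathcal C$, then by shifting so do all later ones. Thus our arguments about the action also apply to the quotient by $\mathcal C$. In particular, $N'\le m$ if $\mathcal C\cap\mathcal V_{0m}\ne0$.

**(d) Translations.** Let $\mathcal C$ be spanned by commuting fields. Any two fields in $\mathcal C$ that commute with these also commute with each other, because their coefficients are first integrals of $\mathcal C$.

**(e) Potentials.** Let $a$ be expressed by (5) through functions $u_j=T^ju_0\in\mathcal F$, or let $u_j=a_j$. Put $\hat\theta^\pm_j=\sum_k(\partial\log a_k/\partial u_j)\theta^\pm_k$ and $\hat\xi_j=\hat\theta_j^+-\hat\theta_j^-$. Suppose that
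$$\hat\xi_j=\frac{dR}{du}(u_j)\,K_j,\qquad K_j=T^jK_0\ \text{ central},$$
and let $p(T^{-1})K=0$ be the minimal relation. Then the substitution is equivalent to $p(T)v_i=R(u_i)$. Indeed, for both substitutions the fields $\hat\theta_j^+$ and $K_0,\dots,K_{\deg p-1}$ form a commuting frame, in which the $\theta^\pm_j$ have the same expressions.

**(f) Weights.** Suppose that $C_j=C_{j,j+m}$ satisfies, for some $\nu>m>0$ and $\epsilon=\pm1$,
$$C_{j+\nu}=(a_{j+\nu}/a_{j+m})^\epsilon C_j.\tag{13}$$
Put $\omega_l=\epsilon(\delta_{l,0}-\delta_{l,m})$, with subscripts taken modulo $\nu$. Expressing $C_0$ through $C_{\mp s\nu}$ with large $s$, we find
$$[\theta^+_l,C_0]=\begin{cases}\omega_lC_0,&l\le0\\0,&l>0,\end{cases}\qquad[\xi_l,C_0]=\omega_lC_0\quad\text{for all } l.\tag{14}$$
Hence the $C_j$ commute with all $[\xi_k,\xi_l]$, and in particular with one another.

### 3.3. Proof of the theorem

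**Proposition 1.** *If $C_{00}\ne0$, or if all $\xi_j$ commute, then the transformation belongs to (I).*

From now on $C_{00}=0$. For $(\nu,\epsilon)=(n,1)$ or $(n+1,-1)$ and $m=\nu-1$, consider (13) together with the relations
$$C_{0j}=0\ \ (0\le j<m),\qquad\xi_j+\dots+\xi_{j+m}=\epsilon C_j+Z_j,\qquad Z_{j+\nu+\epsilon}=Z_j.\tag{15}$$

**Proposition 2.** *If $C_{0j}\neq0$ for some $0<j<n$, then (13) and (15) hold with $\nu=n$.*

**Proposition 3.** *Suppose that (13) and (15) hold and $C_0\ne0$. Then the transformation belongs to (II) or (III). If $Z=0$, it belongs to (III).*

There remains the *regular case*, in which $C_{0j}=0$ for $0\le j<n$. Put $E_j=C_{j,j+n}$. By (11), the field
$$Z_j=\xi_j+\dots+\xi_{j+n}+E_j$$
is $n$-periodic and hence central. Let $\mathcal Z$ be the span of the $Z_j$. If $Z\ne0$, then the quotient by $\mathcal Z$ has $N'\le n$, by (c).

Let $\mathfrak b$ be the algebra of those $b\in\mathfrak{sl}_{n+1}[\mu]$ for which $b(0)$ is upper triangular, and write $\mathfrak b=\mathfrak h\oplus\mathfrak n$. We extend the matrix units to $\mathsf e_{jk}$, $j\le k$, periodic under $(j,k)\mapsto(j+n+1,k+n+1)$, with $\mathsf e_{-1,0}=\mu\mathsf e_{n0}$. Put
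$$h_k=\mathsf e_{kk}\ \text{(modulo scalars)},\qquad e_k=\mathsf e_{k-1,k},\qquad X_k=[e_k,e_{k+1}].$$

**Proposition 4.** *In the regular case the constant fields*
$$h_j=\xi_j\ \ (0\le j<n),\quad h_n=\xi_n+E_0,\quad e_0=a_0E_0,\quad e_k=[E_{k-n-1},\xi_k]\ \ (0<k<n),\quad e_n=E_{-1},$$
*together with the $Z_j$, are generators. They define an action of $\mathfrak n$ on $M$ and an action of $\mathfrak b$ modulo $\mathcal Z$. Moreover:*

1. *If $Z=0$, then $N\le2n+1$. For $j\le N-n$, the fields $h_0,\dots,h_{n-1},e_k,\dots,e_{k+j-1}$ are independent. Also $X_k\in\operatorname{span}(\mathfrak h,e_k,e_{k+1})$.*
2. *Generic linear dependence of elements of $\mathfrak b$ is invariant under the rotation $k\mapsto k+1$.*
3. *If the $X_k$ act as zero, then (13) and (15) hold with $\nu=n+1$.*

Let $\mathfrak g$ be the image of $\mathfrak b$ in the vector fields modulo $\mathcal Z$.

**Proposition 5.** *If $\mathfrak g$ is solvable, then the $X_k$ act as zero on $M$.*

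**Proposition 6.** *If $\mathfrak g$ is not solvable, then up to reflection the transformation belongs to (II) or (IV).*

Propositions 1–6 cover all cases, and the theorem follows.

### 3.4. The case $n=5$

The condition $n\ge6$ cannot be replaced by $n\ge5$.

**Proposition 7.** *For $n=5$ the formulas*
$$a_i=u_i\cdots u_{i+5},\qquad 1/u_i=w_{i+3}-w_i,\qquad v_{i+1}+v_i=w_iw_{i+1}w_{i+2}$$
*define a Miura-type transformation of order 7. Neither it nor its reflection is equivalent to a member of (I)–(IV).*

## 4. Conclusion

For $n\ge6$, every modification of the INB lattice is a potential of (1) or (5), a reduction of such a potential by dilations, or a quotient of the Schwarzian lattice (6). The four series overlap, and we have not removed the repetitions. The complete lists for $2\le n\le5$ remain open.

## Appendix A. Proof of proposition 1

Let $C_{00}\ne0$. Relation (10) with $j=i+n$ shows that $P_j=C_{jj}/a_j$ is periodic, hence central. By (8), $\xi_j=\phi_jP_j$, and the $P_l$ span the vertical fields. The identity $[P_l,\xi_j]=0$ gives $P_l\phi_j=0$, so all $\xi_j$ commute.

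Now (10) with $j=i+1$ gives $P_{i+1}=P_i$. From $[\theta^+_l,\xi_j]=\delta_{lj}a_jP_0$ we get $\phi_j=a_j+c$. By (e), this is the second substitution in (I).

If $C_{00}=0$ and the $\xi_j$ commute, then they are central, and (11) reads $(T^{n+1}-1)\pi_n\xi=0$. By (e), this is the first substitution in (I).

## Appendix B. Proof of proposition 2

Let $m<n$ be the least index with $C_{0m}\ne0$, and put $C_j=C_{j,j+m}$. Relation (10) with $j-i=n-m$ is (13) with $\nu=n$, $\epsilon=1$. By (14), the span $\mathcal C$ of the $C_j$ is invariant. Since $C_0\in\mathcal V_{0m}$, the quotient has $N'\le m$.

Modulo $\mathcal C$ the fields $\xi_0,\dots,\xi_{N'}$ commute. So the coefficients of the linear relation between them are annihilated by all vertical fields. By shifting this relation we see that all $\xi_j$ commute modulo $\mathcal C$. Thus $C_{jk}\in\mathcal C$, and the coefficients are annihilated by all $\theta_j^\pm$. Hence
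$$S_j=p(T)\xi_j\in\mathcal C,\qquad\deg p\le m,\qquad p(0)\ne0,$$
with constant coefficients.

Let $\mathcal A$ be the set of fields in $\mathcal C$ that commute with all $C_j$. It contains all $C_{jk}$ and is commutative by (d). Therefore the operators $\operatorname{ad}\xi_l$ commute on $\mathcal A$.

*We first show that $m=n-1$.* If $m\le n-2$, then (10) with $i=m$, $j=n-1$ gives
$$a_m^{-1}(C_0+C_{-1,m})=a_{n-1}^{-1}(C_{n-1}+C_{n-1,n+m}).$$
By the Jacobi identity and (14), $[\xi_0,C_{-1,m}]=0$, and so $[\xi_n,C_{n-1,n+m}]=0$. Apply $(\operatorname{ad}\xi_0+1)\operatorname{ad}\xi_0\operatorname{ad}\xi_n$. The right-hand side vanishes, while the left-hand side gives $2C_0/a_m$. This is a contradiction.

*Next we find $E=C_{0n}$.* Let $\mathfrak c$ be the span of the $C_j$ over rational functions of the $a_l$. Put $U_j=\xi_j+\dots+\xi_{j+n}+T^jE$. By (11), $U_j$ is periodic modulo $\mathfrak c$, so as in (a) we have $[\xi_l,U_j]\in\mathfrak c$ for all $l,j$. Therefore, modulo $\mathfrak c$,
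$$[U_j,E]\equiv0,\qquad[\xi_0,E]\equiv-E,\qquad[\xi_l,E]\equiv0\quad(0<l<n).$$
By (14), $S_1+\dots+S_n\in\mathcal A$. So $S_0-p(T)U_0\in\mathcal A$, and $0\equiv[S_0,E]\equiv-p(0)E$. Thus $E\in\mathfrak c$, and (14) gives $[\xi_0,E]=[\xi_n,E]$.

Bracket (11) at $j=0$ with $\theta_0^+$, and (11) at $j=n$ with $\theta_n^-$. This gives
$$[\xi_0,E]=-E-2C_0,\qquad[\xi_n,E]=E+2C_1.$$
Hence $E=-C_0-C_1$. Now (11) says that $Z_j=\xi_j+\dots+\xi_{j+n-1}-C_j$ is $(n+1)$-periodic, which is (15).

## Appendix C. Proof of proposition 3

**Case $Z=0$.** By (13)–(15), the constant fields
$$\xi_0,\dots,\xi_{m-1},\qquad C_{-m},\dots,C_{-1},\qquad a_0^{-\epsilon}C_0$$
are generators. They define an action of a fixed Lie algebra of dimension $2\nu-1$.

For the potential $(T^\nu-1)w_i=\rho_i$ we have, with $\partial_i=\partial/\partial w_i$ and congruences modulo $\nu$,
$$\xi_j=\epsilon\sum_{i\equiv j-1}(w_i-w_{j+m})\partial_i-\epsilon\sum_{i\equiv j}(w_i-w_{j+\nu})\partial_i,\qquad C_j=\rho_{j+m}\sum_{i\equiv j-1}\partial_i.\tag{C.1}$$
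These fields satisfy (13) and (15) with $Z=0$. Here $N=2\nu-1$, so the action is simply transitive. It commutes with the simply transitive group of maps $w_i\mapsto b_iw_i+c_i$, where $b,c$ are $\nu$-periodic and $b_1\cdots b_\nu=1$.

Our transformation is therefore the quotient of this potential by a subalgebra $\mathfrak k$ of that group. By (b), $T\mathfrak k$ is conjugate to $\mathfrak k$.

Let $\mathfrak t$ be the space of linear parts of $\mathfrak k$, and let $W$ be its space of translations. The space $\mathfrak t$ is $T$-invariant, so $\mathfrak t=\ker q(T)$ with $q\mid\pi_\nu$. The space $W$ is invariant under $T$ composed with a dilation of determinant 1. Such an operator is conjugate to $T$ by a dilation. So we may assume that $W=\ker P(T)$ with $P\mid T^\nu-1$.

Let $r$ be the least common period of the elements of $\mathfrak t$, so that $q\mid\pi_r$. The space $\mathfrak t$ is spanned by sequences $\zeta^i$, and these $\zeta$ generate the group of $r$th roots of unity. Since $\mathfrak tW\subset W$, the polynomial $P$ is a polynomial in $T^r$. Thus $T^\nu-1=P(T)\,p(T^r)$, and $p$ is nonconstant because $C_0\ne0$.

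If $\mathfrak t\ne0$, one of the sequences $\zeta^i$ acts invertibly on $\mathbb C^\nu/W$. Conjugation by a translation then brings $\mathfrak k$ to the form $\mathfrak t\ltimes W$. The quotient is (III), with $P(T)w$ as the new $w$. Note that its order satisfies $N\ge\nu$.

**Case $Z\ne0$.** Since $Z_0\in\mathcal V_{0m}$, the quotient by the span $\mathcal Z$ of the $Z_j$ has $N'\le m$. By the previous case, $C_0\in\mathcal Z$.

The coefficients of $C_0$ in a basis of central fields are first integrals of $\mathcal Z$ and satisfy $\xi_l\phi=\omega_l\phi$. A relation between $\xi_0,\dots,\xi_{N'}$ modulo $\mathcal Z$ with $N'<m$ would force $\phi=0$. So $N'=m$, and $\mathcal V_{0m}\cap\mathcal Z$ has rank one. Hence $C_j=\rho_{j+m}Z_j$ for some $\rho_j=T^j\rho_0\in\mathcal F$.

By (14), $\rho_0\cdots\rho_m/a_0^\epsilon$ is annihilated by all $\theta_l^+$, so it is constant. Then (13) gives $Z_\nu=Z_0$, and with (15) we get $Z_1=Z_0$. Finally,
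$$\epsilon(\xi_0+\dots+\xi_m)=(\rho_m+\epsilon)Z_0.$$
After rescaling $\rho$, fact (e) gives the second substitution in (II).

## Appendix D. Proof of proposition 4

Since $Z_0$ is central,
$$[\xi_0,E_0]=-E_0,\qquad[\xi_n,E_0]=E_0,\qquad[\xi_l,E_0]=0\quad(0<l<n).$$
Relation (12) gives two expressions for one field:
$$G_k=[E_{k-n-1},\xi_k]=\frac{a_k}{a_{k-1}}[\xi_{k-1},E_k].$$
Using the first for $l<k$ and the second for $l\ge k$, we find
$$[\xi_l,G_k]=(\delta_{l,k-1}-\delta_{lk})G_k,\qquad k-n<l<k+n-1.\tag{D.1}$$
These formulas give the required brackets $[h_j,e_k]$. The fields $\xi_{-n},\dots,\xi_{n-1}$ and $a_0E_0$ are constant, and hence so are all $h_j$ and $e_k$.

By (D.1), $G_k$ commutes with every commutator of fields $\xi_l$ in the stated range. Therefore $[e_k,e_l]=0$ whenever $k-l\not\equiv\pm1\pmod{n+1}$.

Substituting $\xi_n=h_n-E_0$ and $\xi_0=Th_n-E_0+Z_0-Z_1$ in the definition of $G$, we obtain
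$$G_n=E_{-1}+[E_0,E_{-1}],\qquad G_1=\frac{a_1}{a_0}\big(E_1-[E_0,E_1]\big).\tag{D.2}$$
The relations $[\xi_n,G_n]=-G_n$ and $[\xi_0,G_1]=G_1$ now become
$$(\operatorname{ad}E_0)^2E_{-1}=(\operatorname{ad}E_0)^2E_1=0.$$
These give both Serre relations for the pair $(e_n,e_0)$. They also show that $U=\exp(\operatorname{ad}E_0)$ is an automorphism of the generated algebra, and that
$$\begin{aligned}&Th_j=Uh_{j+1}\ \ (0\le j<n),&&Th_n=Uh_0+Z_1-Z_0,\\&Te_k=Ue_{k+1}\ \ (0<k<n),&&Te_0=a_0Ue_1,\qquad Te_n=a_0^{-1}Ue_0.\end{aligned}\tag{D.3}$$
By (D.3) the Serre relations pass to every pair $(e_k,e_{k+1})$, and all $\xi_j$ are expressed through the generators.

By the Gabber–Kac theorem [14, theorem 9.11], $\mathfrak n$ is presented by generators $e_k$, $k\in\mathbb Z_{n+1}$, with the relations $(\operatorname{ad}e_k)^2e_{k\pm1}=0$ and $[e_k,e_l]=0$ for nonadjacent $k,l$. This gives the actions.

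An identity $Y_1\wedge\dots\wedge Y_s=0$ is preserved by $T$ and by Lie derivatives, hence by $U^{-1}$. With (D.3) this proves statement 2.

Let $Z=0$. By (D.3) and induction on $j$, the fields $\xi_0,\dots,\xi_{n+j-1}$ generate the same algebra as $\mathfrak h,e_0,\dots,e_{j-1}$, for $j\le n+1$. Thus (8) and statement 2 give statement 1. The bound on $N$ is the case $j=n+1$.

If all $X_k$ vanish, then (D.2) gives $E_{-n}=G_1=(a_1/a_0)E_1$. This is (13) with $\nu=n+1$, and statement 3 follows.

For later use we compute the action on solutions of (4). Put $x_j=\Psi_j$ for $0\le j\le n$, extend by $x_{j-n-1}=\mathsf Mx_j$, and write $\partial_k=\partial/\partial x_k$. Then, for $0\le j<n$ and $1\le k\le n$,
$$\xi_j=x_j\partial_j,\qquad\xi_n=x_n\partial_n-a_0^{-1}x_{-1}\partial_0,\qquad\xi_{k-n-1}=(x_k-x_{k-1})(\partial_k+\dots+\partial_n).$$
So the action is $\mathsf e_{jk}=x_j\partial_k$.

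## Appendix E. Proof of proposition 5

We begin with two facts about $\mathfrak b$. Let $\mathfrak b_j$ be its component of degree $j$, where $\deg\mathsf e_{ik}=k-i$.

First, $\mathfrak b_2$ and $\mathfrak b_3$ generate $\mathfrak b_{\ge2}$. Indeed, brackets with $\mathsf e_{i,i+2}$ produce the units $\mathsf e_{i,i+j}$ with $j\ge4$ and $n+1\nmid j$. When $n+1\mid j$, brackets with $\mathfrak b_2$ and $\mathfrak b_3$ produce the differences of diagonal units at distances 2 and 3. These span all traceless diagonal matrices.

Second, $\mathfrak g$ is finite-dimensional. Take a diagonal matrix $h$ with distinct entries. For some polynomial $\chi\ne0$ the field $\chi(\mu)h$ has zero 2-jet at a given generic point. Taking two brackets, we see that the ideal $\mu^2\chi\,\mathfrak{sl}_{n+1}[\mu]$ lies in $\mathfrak s$, so it acts trivially.

The quotient of $\mathfrak b$ by this ideal is the direct sum of a solvable algebra supported at $\mu=0$ and perfect algebras supported at the other roots of $\chi$. If $\mathfrak g$ is solvable, then $\mathfrak b_j$ acts trivially for large $j$. Otherwise, evaluation at some $\mu\neq0$ maps $\mathfrak g$ onto $\mathfrak{sl}_{n+1}$.

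Now let $\mathfrak g$ be solvable and $Z=0$. We use induction on $N$. Suppose that $X_0\ne0$. Let $m\ge2$ be the highest degree that acts nontrivially, and let $\mathcal C$ be the distribution spanned by $\mathfrak b_m$. Note that $\mathfrak b_m$ commutes with $\mathfrak n$ on $M$.

By induction, the $X_k$ vanish on the quotient $M_1$ by $\mathcal C$. By (d), $\mathfrak b_{\ge2}$ is commutative on $M$, so $m\le3$. The algebra $\mathfrak n$ acts nontrivially on $M_1$, since otherwise it would be commutative by (d).

By appendix C, $M_1$ belongs to (III) and has dimension at least $n+1$. Since $X_0\in\mathcal C\cap\mathcal V_{0,n+1}$, this dimension is exactly $n+1$. Thus $\deg p=1$ and $q=\pi_r$ for some $r\mid n+1$. Formula (C.1) shows two things on $M_1$:

- $e_j$ and $e_{j+r}$ are proportional, with a factor annihilated by $\mathfrak n$;
- for $r\ge2$, the element $h=h_0+h_r+\dots+h_{n+1-r}$ lies in the span of $e_0,e_1$.

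*Let $n+1\ge3r$.* There are fields $e_0-\chi_0e_{-r}$ and $e_1-\chi_1e_{r+1}$ in $\mathcal C$, with $\chi_0,\chi_1$ annihilated by $\mathfrak n$. They commute by (d). Since $n\ge6$, none of the numbers $r+2$, $2r$, $2r+2$ is divisible by $n+1$. So their bracket equals $X_0$, a contradiction.

*Let $n+1\le2r$.* Then $r\ge4>m$. For suitable functions $\alpha,\beta$ on $M_1$, the field $S=h-\alpha e_0-\beta e_1$ spans $\mathcal C\cap\mathcal V_{0,n+1}$. So $X_0=\phi S$ with $\phi\neq0$.

The nonzero fields $Y_+=\mathsf e_{0,m}$ and $Y_-=\mathsf e_{-m,0}$ satisfy $[S,Y_\pm]=\pm Y_\pm$. Hence
$$0=[Y_\pm,X_0]=Y_\pm(\phi)S\mp\phi Y_\pm .$$
It follows that $Y_+=\chi Y_-$, where $\chi$ is a first integral of $\mathcal C$. Bracketing with $S$ gives $Y_+=-Y_+$, again a contradiction.

Finally, let $Z\ne0$. The quotient by $\mathcal Z$ has $N'\le n$. By what we have just proved and by appendix C, $\mathfrak n$ acts trivially on it. Then $\mathfrak n$ is commutative on $M$ by (d).

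## Appendix F. Proof of proposition 6

### F.1. A map to a Grassmannian

In this subsection we work modulo $\mathcal Z$. By appendix E, evaluation at some $\mu\ne0$ maps $\mathfrak g$ onto $\mathfrak{sl}_{n+1}$.

The image of $\mathfrak s$ is a proper subalgebra. Otherwise, by Levi's theorem, $\mathfrak s$ contains a copy of $\mathfrak{sl}_{n+1}$. This copy acts nontrivially on $\mathfrak g/\mathfrak s$, since a perfect algebra of fields vanishing to second order at a point is zero. All its nontrivial composition factors in $\mathfrak g$ are adjoint. This gives $N\ge n^2+2n$, contrary to $N\le 2n+1$.

By Dynkin's classification [15], a proper irreducible subalgebra of $\mathfrak{sl}_{n+1}$ has dimension at most $(n+1)(n+2)/2$. Its codimension then exceeds $2n+1$. So $\mathfrak s$ preserves a subspace of some dimension $s$ with $1\le s\le n$. We obtain a local equivariant map from $M$ to the Grassmannian, with homogeneous coordinates $x_0,\dots,x_n\in\mathbb C^s$.

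The reflection sends $\xi_j$ to $-\xi_{n-1-j}$. By the two expressions for $G_k$, it sends $h_j$ to $-h_{n-1-j}$ and $e_k$ to a multiple of $e_{n-k}$. Thus it exchanges vectors and covectors, and we may assume that $s\le(n+1)/2$.

Let $s\ge2$. Suppose that $cX_0=\alpha e_0+\beta e_1+\sum\eta_jh_j$ at a generic point of the Grassmannian. The difference of the two sides acts on all $x_j$ as one $s\times s$ matrix. This matrix has the $n-1>s$ generic eigenvectors $x_j$, $j\ne0,1$, so it is scalar. After subtracting this scalar from the $\eta_j$, we get
$$\eta_j=0\ \ (j\neq0,1),\qquad\alpha x_{-1}+\eta_0x_0=0,\qquad cx_{-1}=\beta x_0+\eta_1x_1.$$
For $s\ge3$ there is only the trivial solution, which contradicts proposition 4.

For $s=2$ the solution is unique up to a factor, and it has $c\ne0$, $\alpha=\eta_0=0$. Here $Z=0$, since the Grassmannian has dimension greater than $n$. Hence on $M$
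$$X_k=\beta_ke_{k+1}+\gamma_kh_{k+1},\qquad\beta_k\gamma_k\ne0,\qquad N>n.\tag{F.1}$$

### F.2. Relation (F.1) leads to series (IV)

Assume that $Z=0$ and that (F.1) holds. Freeze $\beta_k,\gamma_k$ at a generic point. Let $x_k\in\mathbb C^2$ be a fundamental solution of the periodic recurrence
$$x_{k-1}=\beta_kx_k+\gamma_kx_{k+1}.$$
Then $x_{k-n-1}=\mathsf Mx_k$ for an invertible matrix $\mathsf M$. So $x$, modulo a common factor, is a point of the $(2n+1)$-dimensional space that corresponds to (6). The algebra $\mathfrak b$ is transitive there, because $x_{k-1}$ and $x_k$ are independent.

The elements $s_k=X_k-\beta_ke_{k+1}-\gamma_kh_{k+1}$ lie both in $\mathfrak s$ and in the stabilizer $\mathfrak s_x$. The highest term of $[s_k,s_{k+1}]$ is $-\beta_{k+1}\mathsf e_{k-1,k+2}$. By the first fact of appendix E, the $s_k$ generate a subalgebra of codimension at most $2n+1$. This subalgebra must be $\mathfrak s_x$, so $\mathfrak s_x\subset\mathfrak s$ and $M$ is a quotient of (6).

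The functions $\beta_k,\gamma_k$ descend to $M$, since $e_{k+1}$ and $h_{k+1}$ are independent there. Their level sets are the orbits of the centralizer of $\mathsf M$. Therefore $M$ is the quotient by a subalgebra of this centralizer in $\mathfrak{pgl}_2$. Such a subalgebra is either all of $\mathfrak{pgl}_2$, or it is triangular in a basis in which $\mathsf M$ is triangular. This gives the five rows of (IV).

If an equivariant map $M\to\mathbb P^n$ is given, its coordinates solve the same recurrence and can be taken as the second component of $x$. The corresponding function $u$ is then the one in (6).

### F.3. Fibres over projective space

Let $s=1$ and $d=N-n$. Fix a generic fibre of $M\to\mathbb P^n$. With $x$ frozen, put
$$\hat e_k=\frac{x_k}{x_{k-1}}e_k,\qquad\tau_k=\hat e_k-h_k,\qquad Q_k=[\tau_k,\tau_{k+1}]=[\hat e_k,\hat e_{k+1}]-\hat e_{k+1}.$$
The $\tau_k$ are tangent to the fibre, and nonadjacent ones commute. Matrix multiplication gives
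$$[\tau_0,Q_0]=-Q_0,\qquad[\tau_1,Q_0]=Q_0,\qquad[\tau_1,[\tau_0,Q_1]]=0.\tag{F.2}$$

If $Z\neq0$, the fibres are the leaves of $\mathcal Z$, and $Q_k=0$ by (d). So let $Z=0$. By proposition 4, any $d$ consecutive $\tau_k$ form a frame on the fibre, and $Q_k=\alpha_k\tau_k+\beta_k\tau_{k+1}$.

If $d\le1$, then $Q_0=0$, because $\tau_3$ spans the tangent space and commutes with $\tau_0$ and $\tau_1$. For $d\ge2$, the first two relations in (F.2) give
$$\begin{aligned}\tau_0\alpha_0&=-\alpha_0(1+\beta_0),&\tau_0\beta_0&=-\beta_0(1+\beta_0),\\\tau_1\alpha_0&=\alpha_0(1+\alpha_0),&\tau_1\beta_0&=\beta_0(1+\alpha_0).\end{aligned}\tag{F.3}$$

Let $d=2$. The frame $\tau_3,\tau_4$ commutes with $\tau_0,\tau_1$, so $\alpha_0,\beta_0$ are constant on the fibre. If $Q\ne0$, then (F.3) gives $Q_k=-\tau_k-\tau_{k+1}$ for all $k$. The Jacobi identity $[Q_0,\tau_2]=[\tau_0,Q_1]$ then yields $\tau_0=\tau_2$. Hence $Q_2=[\tau_0,\tau_3]=0$, a contradiction.

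Let $d\ge3$. The coefficient of $\tau_0$ in $[\tau_0,Q_1]$ is $\alpha_0\alpha_1$. The coefficient of $\tau_0$ in the last relation of (F.2) is therefore
$$\tau_1(\alpha_0\alpha_1)-\alpha_0^2\alpha_1=-\alpha_0\alpha_1\beta_1=0,$$
where we used (F.3) and its shift. By rotation invariance, three possibilities remain:

- (A) $Q_k=0$ for all $k$;
- (B) $Q_k=\beta_k\tau_{k+1}\ne0$ for all $k$;
- (C) $Q_k=\alpha_k\tau_k\neq0$ for all $k$.

In case (B), (F.3) shows that $\beta_k\ne-1$. So (F.1) holds, and subsection F.2 applies.

In cases (A) and (C), the ratio $x_{k-1}/x_k$ is a uniquely determined coefficient in a linear relation between generators. If $d=0$ or $Z\ne0$, it is the ratio of $e_k$ to $h_k$ modulo $\mathcal Z$. Otherwise it is the coefficient of $e_{k+1}$ in $X_k$. By (b), the same holds for the shifted generators. So the functions $u_j=\psi_{j+1}/\psi_j$ belong to $\mathcal F$, satisfy $Tu_j=u_{j+1}$, and give $a$ by (5) with $L=\mu(u-1)$.

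Put $K_j=\xi_j-(u_{j+n}-1)E_j$. In the notation of (e),
$$\hat\xi_n=\frac{u_nZ_0+(K_0-Z_0)}{u_n(u_n-1)}.\tag{F.4}$$

### F.4. Case (A)

The annihilator of $x$ in $\mathfrak n$ has codimension $n+1$. By the first fact of appendix E, it is generated by the $Q_k$ and $[\tau_k,Q_{k+1}]$. So it lies in $\mathfrak s$.

The field
$$K_{n+1}-K_0-Z_1+Z_0=u_nE_0-E_1-(u_{2n+1}-1)E_{n+1}$$
is at each point an element of this annihilator, because it vanishes for the scalar problem (4). Hence it is zero. Thus $\tilde Z_j=K_j-Z_j$ is $(n+1)$-periodic and central.

If $Z=0$ or $\tilde Z=0$, then (F.4) and (e) give the first substitution in (II).

Otherwise, $Z_0$ and $\tilde Z_0$ both lie in $\mathcal V_{0n}$ and are tangent to the fibres. So they are proportional, with a constant factor. Having the periods $n$ and $n+1$, they are $T$-invariant. This gives the second substitution in (II).

### F.5. Case (C)

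We first check that $u$ solves (5). By (9), the difference between the two sides of (5) defines a vertical field along the map $v\mapsto u$ that commutes with all $\theta_j^\pm$. Its value at a point is a tangent vector $\delta x$ to $\mathbb P^n$ annihilated by $\mathfrak s$.

Rescale the coordinates so that $x=(1,\dots,1)$. The element $Q_k-\alpha_k\tau_k\in\mathfrak s$ acts as $(x_{k-1}-x_k)(\partial_{k+1}-\alpha_k\partial_k)$. Hence $\delta x_{k-1}=\delta x_k$ for all $k$, and the tangent vector is zero.

Lattice (5) is invariant under reflection. So we may reflect the map $v\mapsto u$ and then apply the substitution in (5). This gives a new Miura-type transformation with a map to $\mathbb P^n$. Its algebra is not solvable, so it is regular, and subsection F.3 applies to it.

When $Z=0$ we have $\tau_{-1}=-K_{-1}$ and $\tau_0=-K_0$. By (F.4), these are multiples of $\hat\xi_{n-1}$ and $\hat\xi_n$ by functions of $u$. Case (C) therefore says that the bracket of two consecutive $\hat\xi_j$ is a nonzero multiple of the earlier one. Reflection reverses their order, so the new transformation falls under case (B).

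By subsection F.2, the new transformation is one of the first four rows of (IV). Hence the reflection of the original transformation is the same row with the substitution (7). This completes the proof.

## Appendix G. Proof of proposition 7

Put $y_i=w_iw_{i+1}w_{i+2}$. This is the variable of (III) with $\nu=6$, $r=3$, and it has order 6. We have $w_i'=\sigma_i+\sigma_{i+3}$, where $\sigma_i=u_{i-5}\cdots u_{i-1}$. Put $c_0=w_1w_2-w_{-1}w_1+w_{-2}w_{-1}$ and $c_j=T^jc_0$. Modulo the image of $T+1$,
$$\begin{aligned}y_0'&\equiv w_0'c_0\equiv\sigma_0(c_0-c_{-3})=\sigma_0\Big(\frac{w_1}{u_{-1}}+\frac{w_{-4}}{u_{-5}}\Big)\\&\equiv(w_{-4}-w_2)u_{-4}u_{-3}u_{-2}u_{-1}=-(T+1)(u_{-4}u_{-3}u_{-2}).\end{aligned}$$
Every term here is invariant under the dilations, so it is a function of the $y_j$. Therefore the potential $v_{i+1}+v_i=y_i$ exists, and it has order 7.

The Lie algebra generated by its fields $\xi_j$ is solvable, being an extension of the algebra for $y$ by translations of $v$. By section 3.1, $E_0v_6=E_1v_7=0$, so
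$$[E_0,E_1]v_6=E_0E_1y_6.$$
This is nonzero, because by (C.1) the fields $E_0$ and $E_1$ translate two different residue classes of $w$ modulo 3.

For each member of (I)–(IV), on the other hand, either the algebra maps onto $\mathfrak{sl}_{n+1}$, or all commutators $[\xi_j,\xi_k]$ commute with one another, by (d) and (C.1). Both properties are preserved by equivalence and reflection, which proves the proposition.
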